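\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}
\newcommand{\gtemp}{\pi_1^{\mathrm{temp}}}
\newcommand{\gtop}{\pi_1^{\mathrm{top}}}
\newcommand{\sq}{\square}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\cyc}{\langle\gamma\rangle}

\begin{document}
\title{Tate curves and the metric graph of a Mumford curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
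\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a short proof of a theorem of Lepage: in
mixed characteristic $(0,p)$, the tempered fundamental group of a Mumford curve
determines the lengths of the edges of the graph of its stable reduction.

Andr\'e's tempered fundamental group~\cite[part III]{andre} classifies the
coverings of a Berkovich space that become topological after a finite \'etale
base change. Mochizuki showed in~\cite{mochi} that an isomorphism between the
tempered fundamental groups of two hyperbolic curves induces an isomorphism
between the graphs of their stable reductions. Lepage proved
in~\cite[\S 4.4.3]{lepage} that, for Mumford curves, this isomorphism is an
isometry (see~\cite{gaulhiac} for a partial analog for annuli).

His proof, also given in~\cite{these}, is the only earlier one that we know. It
has three main parts. Mochizuki's theory of verticial subgroups, applied to the
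finite coverings of the curve, shows that splitting over a vertex is a
group-theoretic property. Cyclic coverings are then described by theta
functions, following~\cite{vdp}, and their splitting is estimated by
approximating currents on a tree and measures on its boundary. Finally, an
induction with many cases leads from the lengths of loops to those of edges. The
proof below needs none of these three parts.

\medskip
We will start from a purely topological observation
(proposition~\ref{equivariant}). If a torsor over a finite topological covering
of one curve corresponds to a torsor for the other curve, there is an equivariant
continuous map between the universal topological coverings which sends nonsplit
points to nonsplit points. This uses only that a finite group acting on a tree
has a fixed point. We will never need to know where the map sends a given vertex.

We will then turn to Tate curves. If $X=\Omega/\Gamma$ is a Mumford curve and
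$\gamma\neq 1$ is in $\Gamma$, then $\Omega/\cyc$ is both a topological covering
of $X$ and an open subset of a Tate curve. Torsors can therefore be moved, by
patching, between this Tate curve and finite coverings of $X$. Up to topological
torsors, the only $\Z/p^h\Z$-torsors on a Tate curve are the multiples of the
Kummer torsor, whose nonsplit locus is a tube of radius about $h$ around the axis
of $\gamma$. We move the Kummer torsor to a covering of the first Mumford curve,
carry it to the second one, and move it back to a Tate curve, where its nonsplit
locus can only be the tube. So the equivariant map sends tube into tube
(proposition~\ref{tubes}). By looking at which translates of a tube meet it, we
recover the translation lengths of all the elements of $\Gamma$. A short argument
on graphs, given in the appendix, then yields the lengths of the edges
(theorem~\ref{main}). The curves need not be defined over a discretely valued
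field.

\medskip
Several ideas are taken from~\cite{lepage}: measuring the distance to an axis, up
to a bounded error, with the covering $t\mapsto t^{p^h}$; isolating the axis in a
finite topological covering; and going through the lengths of closed paths.
Patching with a trivial torsor is used there too, for punctured elliptic
curves~\cite[\S 4.3]{lepage}. Fixed points of finite groups on trees already
underlie~\cite{mochi}, and the way we build equivariant maps from them is
standard in Bass--Serre theory (see~\cite{serre,GL}). The result of the appendix
is an elementary case of the rigidity of length functions~\cite{CM}. What is new
here, to our knowledge, is the use of the equivariant map together with the
passage through the two Tate curves.

\section{Tempered fundamental group}

Throughout, $K$ is a complete algebraically closed nonarchimedean field of
characteristic $0$ and residual characteristic $p>0$, with $|p|=p^{-1}$. A
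\emph{curve} is a smooth Hausdorff $K$-analytic space of dimension $1$ in the
sense of Berkovich. Algebraic curves are identified with their analytifications,
and proper curves are assumed to be connected. The symbol $\sq$ stands for either
of two indices $\alpha,\beta$.

\subsection{Coverings and supports}\label{coverings}

Let $X$ be a proper curve of genus at least $2$. The dual graph $\G$ of its
stable reduction is a metric graph: the edge given by a node with local equation
$xy=a$ has length $-\log_p|a|$. This graph embeds in $X$ as its \emph{skeleton},
and $X$ retracts onto it by deformation~\cite[\S 4.3]{berk}. The skeleton and the
retraction are preserved by the automorphisms of $X$. In the universal
topological covering $X^\infty$, the preimage of the skeleton is a locally finite
tree, and the retraction lifts to a canonical retraction onto this tree.

We will use the following description of the tempered fundamental
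group~\cite[\S III.2.1]{andre}:
\[\gtemp(X)=\varprojlim_Y\Gal(Y^\infty/X),\]
where $Y$ runs over the pointed finite \'etale Galois coverings of $X$ and each
$\Gal(Y^\infty/X)$ is discrete. Open subgroups correspond to pointed connected
tempered coverings. The subgroup attached to a finite covering $X'$ is
$\gtemp(X')$, and its continuous characters with values in $\Z/n\Z$ classify the
\'etale $\Z/n\Z$-torsors over $X'$. We write the group of these torsors
additively.

By~\cite[th.~3.4.1]{berketale}, the finite \'etale coverings of the germ of a
curve at a point $x$ are equivalent to the finite \'etale algebras over the
completed residue field $\mathcal H(x)$. Hence, in a Galois tempered covering or
in a $\Z/n\Z$-torsor, the stabilizer of a point $y$ above $x$ is the finite group
$\Gal(\mathcal H(y)/\mathcal H(x))$. It is trivial if and only if the covering is
trivial over a neighborhood of $x$, in which case the covering is said to be
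\emph{split} over $x$. The topological coverings are those that are split
everywhere.

\begin{dfn}
The \emph{support} $\Supp\tau$ of a $\Z/n\Z$-torsor $\tau$ is the set of points
over which $\tau$ is not split.
\end{dfn}

The support is closed, contains no $K$-point, and commutes with pullback along
local isomorphisms. It does not change if one adds a topological torsor to $\tau$
or multiplies $\tau$ by a unit of $\Z/n\Z$.

The next lemma is well known.

\begin{lem}\label{top}
The group $\gtop(X)=\pi_1(\G)$ is the largest torsion-free discrete quotient of
$\gtemp(X)$.
\end{lem}

\begin{proof}
It is a free group, hence torsion-free. Conversely, if a Galois tempered covering
has a torsion-free group, the stabilizers of its points are trivial because they
are finite. The covering is then topological.
\end{proof}

\subsection{Mochizuki's isomorphism of graphs}\label{mochipart}

Let $X_\alpha$ and $X_\beta$ be proper curves of genus at least $2$, with graphs
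$\G_\alpha$ and $\G_\beta$, and let
$\phi:\gtemp(X_\alpha)\to\gtemp(X_\beta)$ be an isomorphism of topological
groups. By lemma~\ref{top}, it induces an isomorphism
$\phi^{\mathrm{top}}:\pi_1(\G_\alpha)\to\pi_1(\G_\beta)$. We will say that an
isomorphism of graphs $\G_\alpha\to\G_\beta$ is \emph{compatible with $\phi$} if
it induces $\phi^{\mathrm{top}}$ up to conjugation.

Lepage's theorem concerns the isomorphism of graphs that Mochizuki attaches to
$\phi$ when the curves come from a discretely valued field
(\cite[cor.~3.11]{mochi}, recalled in~\cite[\S 1.2]{lepage}). It underlies an
isomorphism between the graphs of groups of the two stable reductions, and the
latter induces the same outer isomorphism as $\phi$ on the prime-to-$p$ tempered
fundamental groups. Passing to the quotients $\pi_1(\G_\sq)$, one sees that
Mochizuki's isomorphism is compatible with $\phi$. This is the only property of
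it that we will use.

\subsection{Equivariant maps between universal coverings}\label{maps}

From now on we use $\phi$ to identify the two tempered fundamental groups with a
single group $\Pi$, and the two topological fundamental groups with a single
quotient $\Gamma$ of $\Pi$. Thus $\Gamma$ acts freely and properly on both spaces
$\Omega_\sq=X_\sq^\infty$.

Let $\Gamma'\subset\Gamma$ be a subgroup of finite index, $\Pi'$ its preimage in
$\Pi$, and $X'_\sq=\Omega_\sq/\Gamma'$. A continuous character
$\chi:\Pi'\to\Z/n\Z$ defines a torsor $\tau_\alpha$ over $X'_\alpha$ and a torsor
$\tau_\beta$ over $X'_\beta$, which we call \emph{corresponding} torsors. Either
of them is topological if and only if $\chi$ factors through $\Gamma'$.

\begin{prop}\label{equivariant}
Let $\tau_\alpha$ and $\tau_\beta$ be corresponding torsors. There is a
continuous $\Gamma$-equivariant map $f:\Omega_\beta\to\Omega_\alpha$ such that
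the induced map $X'_\beta\to X'_\alpha$ sends $\Supp\tau_\beta$ into
$\Supp\tau_\alpha$.
\end{prop}

It will matter that $f$ is equivariant under the whole of $\Gamma$.

\begin{proof}
Choose an open normal subgroup of finite index of $\Pi$ contained in $\Ker\chi$,
and let $Y_\sq\to X_\sq$ be the Galois coverings that it defines. By
lemma~\ref{top} applied to $Y_\sq$, the two groups $\Gal(Y_\sq^\infty/X_\sq)$ are
the same quotient $\Delta$ of $\Pi$. This group acts by isometries on the trees
$\mathbb S_\sq\subset Y^\infty_\sq$ lying over the skeletons of the $Y_\sq$.

Pick a vertex $v$ in each $\Delta$-orbit of vertices of $\mathbb S_\beta$. Its
stabilizer is finite, so it fixes a point $F(v)$ of $\mathbb S_\alpha$, for
instance the center of the convex hull of one of its orbits. Set
$F(\delta v)=\delta F(v)$ for $\delta\in\Delta$, and send each edge at constant
speed onto the segment joining the images of its ends. Composing with the
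retraction $Y_\beta^\infty\to\mathbb S_\beta$, we get a continuous
$\Delta$-equivariant map $F:Y_\beta^\infty\to Y_\alpha^\infty$. Let $f$ be the
map induced by $F$ on the quotients by $\Ker(\Delta\to\Gamma)$.

The character $\chi$ factors through the image $\Delta'$ of $\Pi'$ in $\Delta$,
and $\tau_\sq=(Y_\sq^\infty\times\Z/n\Z)/\Delta'$, where $\Delta'$ acts on the
second factor through $\chi$. So a point of $Y^\infty_\sq$ lies over
$\Supp\tau_\sq$ if and only if $\chi$ is nonzero on its stabilizer in $\Delta'$.
The result follows, since the stabilizer of any $y\in Y^\infty_\beta$ is
contained in that of $F(y)$.
\end{proof}

\section{Torsors of order $p^h$}

In this section we fix an integer $h\geq 1$, put $n=p^h$ and identify $\mu_n$
with $\Z/n\Z$. All torsors are $\Z/n\Z$-torsors. A torsor $\tau$ will be called
\emph{primitive} if $p^{h-1}\tau$ is not topological. By section~\ref{maps}, a
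torsor corresponding to a primitive torsor is primitive.

\subsection{Case of $\Gm$}

Let $z$ be the coordinate of $\PP$, and let $\eta_{a,r}$ be the point given by
the closed disk of center $a\in K$ and radius $r>0$. The set
$\mathbf H=\PP\setminus\PP(K)$ is a real tree for a $\PGL_2(K)$-invariant
distance $d$ such that $d(\eta_{a,r},\eta_{a,s})=|\log_p(r/s)|$
(see~\cite[ch.~2]{BR}). Let $L=\{\eta_{0,r}\}_{r>0}$ be the line joining $0$ and
$\infty$. For $x=\eta_{a,r}$, one has $|z|_x=\max(|a|,r)$ and
\[d(x,L)=\log_p(|z|_x/r).\]

Let $B$ be the support of the \emph{Kummer torsor} $\Gm\to\Gm$,
$t\mapsto z=t^n$. We call $B$ the \emph{tube}. Its exact radius is
$h+\frac1{p-1}$ (see~\cite[lem.~4.2]{lepage}), but the following rough bounds are
all that we need.

\begin{lem}\label{kummer}
\begin{enumerate}[(i)]
\item $B\subset\{x\in\mathbf H\mid d(x,L)\leq h+1\}$.
\item $B$ contains every point $x=\eta_{a,r}$ such that $d(x,L)<h$.
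\end{enumerate}
\end{lem}

\begin{proof}
(i) The complement in $\Gm$ of the right-hand side is the union, for $a\in K^*$,
of the open disks $|z/a-1|<p^{-h-1}$. Since
$|\binom{1/n}{j}|=p^{hj}/|j!|\leq p^{(h+1)j}$, the series
$a^{1/n}\sum_j\binom{1/n}{j}(z/a-1)^j$ converges on such a disk to an $n$th root
of $z$.

(ii) Expanding in powers of $z-a$, one sees that $|u'|_x\leq|u|_x/r$ for every
polynomial $u$. Taking logarithmic derivatives gives the same bound for rational
functions, so $u\mapsto u'$ extends by continuity to a derivation of
$\mathcal H(x)$ which satisfies it too. If $x\notin B$, then $z=t^n$ with
$t\in\mathcal H(x)$. Hence $1/|z|_x=|nt'/t|_x\leq p^{-h}/r$, that is,
$d(x,L)\geq h$.
\end{proof}

\subsection{Case of a Tate curve}

\begin{lem}\label{tate}
Let $E=\Gm/q^{\Z}$ with $0<|q|<1$. There is a primitive torsor over $E$, and the
support of every primitive torsor over $E$ has preimage $B$ in $\Gm$.
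\end{lem}

\begin{proof}
Consider the two torsors
\[\kappa:\Gm/(q^{1/n})^{\Z}\xrightarrow{\ t\mapsto t^n\ }E,
\qquad \iota:\Gm/q^{n\Z}\longrightarrow E.\]
The pullback of $\kappa$ to $\Gm$ is the Kummer torsor, which is connected and so
has order $n$. The torsor $\iota$ is connected too, so it has order $n$, and its
pullback is trivial. The torsors $a\kappa+b\iota$, with $a,b\in\Z/n\Z$, are
therefore pairwise distinct. There are no others, because finite \'etale
coverings of $E$ are algebraic and $H^1(E,\Z/n\Z)$ has order $n^2$ for an
elliptic curve.

As $\Gm$ is the universal topological covering of $E$, a torsor is topological
exactly when its pullback is trivial. So $a\kappa+b\iota$ is primitive if and
only if $a$ is a unit, and it then has the same support as $\kappa$.
\end{proof}

\subsection{Patching}

\begin{lem}\label{patch}
Let $W$ be a curve locally isomorphic to $\PP$, let $C\subset W$ be compact, and
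let $j:W\to S$ and $j':W\to S'$ be local isomorphisms of curves, both injective
on $C$. If $S$ has a primitive torsor with support $j(C)$, then $S'$ has a
primitive torsor with support $j'(C)$.
\end{lem}

\begin{proof}
The pairs of distinct points with the same image under $j$, or under $j'$, form a
closed subset of the topological space $W\times W$ which does not meet
$C\times C$. So $j$ and $j'$ are injective on an open neighborhood $U$ of $C$,
and we may regard $U$ as an open subset of both $S$ and $S'$.

The topology of $\PP$ has a basis of open sets with finite boundary, namely the
finite intersections of open disks and of complements of closed disks. Covering
$C$ by finitely many small sets of this kind, we get an open set $V\supset C$
such that $\overline V\subset U$ is compact and $\partial V$ is finite. The given
torsor $\tau$ is split over each point of $\partial V$. Taking disjoint
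neighborhoods of these points, we see that $\tau$ is trivial over an open
neighborhood $N\subset U$ of $\partial V$.

Now $S'$ is the union of the open sets $V$ and $N\cup(S'\setminus\overline V)$,
whose intersection is $V\cap N$. Glue $\tau$ over the first to the trivial torsor
over the second. The resulting torsor $\tau'$ agrees with $\tau$ over $V$, and
both are split outside $V$. So $\tau'$ has the same support as $\tau$, and
$p^{h-1}\tau'$ has the same nonempty support as $p^{h-1}\tau$.
\end{proof}

\section{Metric structure of the graph of a Mumford curve}

\subsection{Reminder on Schottky uniformization}\label{schottky}

A \emph{Mumford curve} is here a proper curve $X$ of genus at least $2$ whose
stable reduction has only rational components. By stability, every vertex of its
graph $\G$ has valency at least $3$. We recall some classical facts
(see~\cite{GvdP} and~\cite[\S 4.4]{berk}).

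The universal topological covering $\Omega$ of $X$ is the complement in $\PP$ of
a compact set of $K$-points, and the nonabelian free group $\Gamma=\gtop(X)$ acts
on it by homographies. The preimage $\T$ of the skeleton is a subtree of
$\mathbf H$ made of points of the form $\eta_{a,r}$, and $d$ gives its edges the
same lengths as in $\G=\T/\Gamma$. In a suitable coordinate, an element $g\neq 1$
of $\Gamma$ is $z\mapsto qz$ with $0<|q|<1$, and $\Omega\subset\Gm$. The line
joining $0$ and $\infty$ is then contained in $\T$. It is the \emph{axis} of $g$,
along which $g$ translates by $\ell(g)=-\log_p|q|$. The number $\ell(g)$ is also
the length of the cyclically reduced closed path of $\G$ that represents the
conjugacy class of $g$.

We will also need M.~Hall's theorem~\cite{hall}: \emph{if $H$ is a finitely
generated subgroup of a free group and $\Sigma$ is a finite set of elements
outside $H$, some subgroup of finite index contains $H$ and does not meet
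$\Sigma$.} We use it for cyclic $H$, in the manner of~\cite{scott}.

\subsection{Comparison of the tubes around an axis}\label{axis}

Let $X_\alpha$ and $X_\beta$ be Mumford curves whose tempered fundamental groups
are identified as in section~\ref{maps}. Fix $\gamma\neq 1$ in $\Gamma$ and an
integer $h\geq 1$. On each side, choose a coordinate in which $\gamma$ is
$z\mapsto q_\sq z$. Let $L_\sq$ be the axis of $\gamma$, and $B_\sq$ the tube for
this coordinate and this $h$. The tube contains no $K$-point, so
$B_\sq\subset\Omega_\sq$.

\begin{prop}\label{tubes}
There is a continuous $\Gamma$-equivariant map $f:\Omega_\beta\to\Omega_\alpha$
such that $f(B_\beta)\subset B_\alpha$.
\end{prop}

\begin{proof}
The curve $W_\sq=\Omega_\sq/\cyc$ is an open subset of the Tate curve
$E_\sq=\Gm/q_\sq^{\Z}$. It contains the set $C_\sq=B_\sq/\cyc$, which by
lemma~\ref{tate} is the support of every primitive torsor over $E_\sq$, and in
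particular is compact.

Write $B_\alpha=\cyc A$, where $A=B_\alpha\cap\{|q_\alpha|\leq|z|\leq 1\}$ is
compact. Since the action is proper, only finitely many
$g\in\Gamma\setminus\cyc$ satisfy $gA\cap A\neq\emptyset$. By Hall's theorem,
there is a subgroup $\Gamma'\supset\cyc$ of finite index in $\Gamma$ which
contains none of them. Put $X'_\sq=\Omega_\sq/\Gamma'$. We have local
isomorphisms
\[E_\sq\ \hookleftarrow\ W_\sq\ \xrightarrow{\ \rho_\sq\ }\ X'_\sq,\]
where $\rho_\sq$ is a topological covering. If $g\in\Gamma'$ and $gB_\alpha$
meets $B_\alpha$, then some $\gamma^ig\gamma^jA$ meets $A$, whence $g\in\cyc$.
So $\rho_\alpha$ is injective on $C_\alpha$.

By lemmas~\ref{tate} and~\ref{patch}, there is a primitive torsor $\tau_\alpha$
over $X'_\alpha$ with support $\rho_\alpha(C_\alpha)$. The corresponding torsor
$\tau_\beta$ over $X'_\beta$ is also primitive. Let $f$ be given by
proposition~\ref{equivariant}. It induces a commutative square of continuous maps
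\[\begin{array}{ccc}
W_\beta & \xrightarrow{\ f\ } & W_\alpha\\[2pt]
{\scriptstyle\rho_\beta}\big\downarrow\phantom{\scriptstyle\rho_\beta} & &
\phantom{\scriptstyle\rho_\alpha}\big\downarrow{\scriptstyle\rho_\alpha}\\[2pt]
X'_\beta & \xrightarrow{\ f\ } & X'_\alpha.
\end{array}\]
As $f$ is equivariant and both actions are free, each fiber of $\rho_\beta$ is
mapped bijectively to a fiber of $\rho_\alpha$. Thus the topological covering
$\rho_\beta$ is the pullback of $\rho_\alpha$.

Now $\rho_\alpha$ has a continuous section over $\Supp\tau_\alpha$, with image
$C_\alpha$. Since $f(\Supp\tau_\beta)\subset\Supp\tau_\alpha$, it pulls back to a
continuous section of $\rho_\beta$ over $\Supp\tau_\beta$. The image
$C\subset W_\beta$ of this section is compact, $\rho_\beta$ maps it bijectively
onto $\Supp\tau_\beta$, and $f(C)\subset C_\alpha$.

Lemma~\ref{patch}, applied in the other direction, gives a primitive torsor over
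$E_\beta$ with support $C$. Hence $C=C_\beta$ by lemma~\ref{tate}. Therefore
$f(C_\beta)\subset C_\alpha$, which means that $f(B_\beta)\subset B_\alpha$.
\end{proof}

\subsection{Translation lengths and the metric graph}

\begin{thm}\label{main}
Let $X_\alpha$ and $X_\beta$ be Mumford curves over $K$, and let
$\phi:\gtemp(X_\alpha)\to\gtemp(X_\beta)$ be an isomorphism of topological
groups. Then $\phi^{\mathrm{top}}$ preserves translation lengths, and every
isomorphism of graphs $\psi:\G_\alpha\to\G_\beta$ compatible with $\phi$
preserves the lengths of the edges. In particular, Mochizuki's isomorphism is an
isomorphism of metric graphs.
\end{thm}

\begin{proof}
Let $\gamma\neq 1$ be in $\Gamma$, with axes $L_\alpha$ and $L_\beta$. We first
show that
\begin{equation}\label{bound}
d(L_\alpha,gL_\alpha)\leq d(L_\beta,gL_\beta)+4\qquad\text{for all }g\in\Gamma.
\end{equation}
Let $h\geq 1$ be the integer such that $2h-2\leq d(L_\beta,gL_\beta)<2h$, and let
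$f$ be given by proposition~\ref{tubes} for $\gamma$ and $h$. Some point
$x\in\T_\beta$ is at distance less than $h$ from both $L_\beta$ and $gL_\beta$.
By lemma~\ref{kummer}(ii), $x$ and $g^{-1}x$ lie in $B_\beta$, so $f(x)$ and
$g^{-1}f(x)$ lie in $B_\alpha$. By lemma~\ref{kummer}(i), $f(x)$ is at distance
at most $h+1$ from both $L_\alpha$ and $gL_\alpha$. This proves~\eqref{bound}.

Let now $g\neq 1$ be given, and choose $\gamma$ not commuting with $g$. The axes
of $g$ and $\gamma$ in $\T_\sq$ have no half-line in common: otherwise their
commutator would fix the points far enough on this half-line, whereas the action
is free. So the projection $J$ of $L_\sq$ on the axis of $g$ is bounded. The
projection commutes with $g$ and does not increase distances. Hence, for
$m\geq 1$,
\[m\,\ell_\sq(g)-\diam J\ \leq\ d(L_\sq,g^mL_\sq)\ \leq\
m\,\ell_\sq(g)+2\,d(L_\sq,J).\]
Applying~\eqref{bound} to $g^m$, dividing by $m$ and letting $m$ go to infinity,
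we get $\ell_\alpha(g)\leq\ell_\beta(g)$. By symmetry,
$\ell_\alpha(g)=\ell_\beta(g)$.

Finally, a cyclically reduced closed path of $\G_\alpha$ is sent by $\psi$ to a
cyclically reduced closed path of $\G_\beta$ which represents the same conjugacy
class of $\Gamma$. The two paths thus have the same length.
Proposition~\ref{combi}, applied to the function
$e\mapsto\operatorname{length}(e)-\operatorname{length}(\psi(e))$, shows that
$\psi$ preserves the length of every edge.
\end{proof}

\noindent\emph{Remark.} Two minimal isometric actions of a group on real trees,
with no invariant point, end or line and with the same translation lengths, are
equivariantly isometric~\cite[th.~3.7]{CM}. Applied to $\T_\alpha$ and
$\T_\beta$, this shows that a compatible isomorphism $\psi$ always exists. For
Mumford curves, one thus recovers the graph itself without appealing
to~\cite{mochi}.

\appendix
\section{A lemma on closed paths}

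We write $\bar e$ for the reverse of an oriented edge $e$. A path
$e_1\cdots e_k$ is \emph{reduced} if $e_{i+1}\neq\bar e_i$ for all $i<k$. A
closed path is \emph{cyclically reduced} if moreover $e_1\neq\bar e_k$. The
valency of a vertex is the number of oriented edges starting from it.

\begin{prop}\label{combi}
Let $\G$ be a finite graph whose vertices all have valency at least $3$. Let $u$
be a real function on its unoriented edges, extended additively to paths. If $u$
vanishes on every cyclically reduced closed path, then $u=0$.
\end{prop}

\begin{proof}
Call \emph{U-turn on $e$} a reduced path which begins with $e$ and ends with
$\bar e$. Every oriented edge $e$ has one. Indeed, a reduced path can always be
continued in at least two ways, so there is an infinite reduced path
$e_1e_2\cdots$ with $e_1=e$ and $e_k\neq e$ for $k>1$. Let $j$ be the first index
such that $e_j$ ends at the same vertex as some $e_i$ with $i<j$. If we had
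$e_j=e_i$, then $i>1$, and $e_{j-1}$ and $e_{i-1}$ would end at the same vertex,
against the choice of $j$. So $e_1\cdots e_j\bar e_i\cdots\bar e_1$ is a U-turn
on $e$.

If $P$ and $Q$ are U-turns on distinct oriented edges with the same origin, then
$PQ$ is a cyclically reduced closed path, so $u(P)+u(Q)=0$. Given any U-turn $P$,
choose U-turns $Q$ and $R$ on two other oriented edges with the same origin. The
relations $u(P)+u(Q)=u(Q)+u(R)=u(R)+u(P)=0$ give $u(P)=0$.

Let now $e$ be an oriented edge, and let $P$ be a U-turn on an edge
$e'\neq\bar e$ starting from the end of $e$. Then $eP\bar e$ is a U-turn as well,
and $2u(e)=u(eP\bar e)-u(P)=0$.
\end{proof}

\end{document}
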